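\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ybr}{Y_{\mathrm{br}}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{Holomorphic differentials of alternating four covers via principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the alternating group $A_4$ act faithfully on a smooth projective curve $X$ over an algebraically closed field $k$ of characteristic two, and let $H$ be its Klein four subgroup. When $X/H$ is a projective line and $X\to X/H$ is totally ramified, Bleher and Bustos Gonzalez decomposed the space of holomorphic differentials of $X$ into indecomposable $kA_4$-modules. We give a short, self-contained proof of their decomposition, with all multiplicities. The summands come from sorting principal parts on $X/H$ by pole order, and those of even dimension correspond to the Jordan blocks of multiplication by a single rational function. We also recover the list of indecomposable modules that occur.
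\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a finite group of automorphisms of a smooth projective irreducible curve $X$ over an algebraically closed field $k$. Hecke \cite{Hecke} asked how the space $\HH^0(X,\Omega_X)$ of holomorphic differentials decomposes as a $kG$-module. The formula of Chevalley and Weil \cite{CW} gives the answer when $kG$ is semisimple. In the modular case, groups with cyclic Sylow subgroups at the characteristic are treated in \cite{BCK}. All other groups have infinitely many indecomposable modules, and much less is known for them.

Suppose that $k$ has characteristic two. Bleher and Camacho \cite[Theorem 3.7]{BC} found the decomposition for totally ramified Klein four covers of the projective line. Bleher and Bustos Gonzalez \cite[Theorem 3.16]{BBG} extended it to the case in which the Klein four group $H$ lies in a group $G\cong A_4$ acting on $X$. Their proof adapts the explicit basis of $\HH^0(X,\Omega_X)$ from \cite{BC}, which is built from truncated Laurent series. It takes over the decomposition for $H$ by the arguments of \cite{BC}, and then passes to $G$ by computing inductions and restrictions of string and band modules. Cases are distinguished according to the ramification filtration at each branch point and to the number of points fixed by $G$.

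The purpose of this paper is to give a direct proof. Write the cover $X\to X/H$ as $u^2+u=\alpha$, $v^2+v=\beta$, with $\alpha,\beta$ in the standard form of Lemma \ref{lem:standard}. Let $\alpha=\alpha_1+\alpha_2$ be the decomposition of $\alpha$ into eigenvectors for an element $\rho\in G$ of order three. Derivatives are squares in characteristic two, so there is a morphism
$$\phi=\sqrt{d\alpha_1/d\alpha_2}\;:\;X/H\longrightarrow \mathbb{P}^1_k.$$
The result can be summarized as follows; the full statements are Theorem \ref{thm:main} and Proposition \ref{prop:list}.

\begin{theorem}
\label{thm:summary}
Let $G\cong A_4$ act faithfully on $X$, with $X/H=\mathbb{P}^1_k$ and $X\to X/H$ totally ramified. The indecomposable summands of the $kG$-module $\HH^0(X,\Omega_X)$ and their multiplicities are given by an explicit formula in
\begin{itemize}
\item[(i)] the jumps of the lower ramification filtrations of $X\to X/H$,
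\item[(ii)] the action of $\rho$ on uniformizers at the branch points of $X\to X/H$, and
\item[(iii)] the values and ramification indices of $\phi$ at these branch points.
\end{itemize}
As $X$ varies, infinitely many indecomposable modules occur, and their dimensions are unbounded.
\end{theorem}

The formula is that of \cite[Theorem 3.16]{BBG}, where the data (iii) enter through parameters $\lambda_y$ and $\delta_y$ of the Klein four cover (see Remark \ref{rem:compare}). The summary \cite[Theorem 1.1]{BBG} names only (i) and (ii). It has to be read as including $\lambda_y$ and $\delta_y$, because (i) and (ii) alone do not determine the module (see \S~\ref{ss:ex3}).

Our proof has three steps. First, the trace to $\mathbb{P}^1_k$ kills $\HH^0(X,\Omega_X)$, so this module is determined by its space $U$ of $H$-invariants, with the action of $\rho$, and a subspace $R\subseteq U\oplus U$. Second, one valuation computation describes $U$ and $R$ by bounds on pole orders. Third, these bounds cut the principal parts into three ranges. On the lowest range $R$ is everything, on the highest it is zero, and on the middle one it is the graph of multiplication by $\phi$. The decomposition can be read off from this. We need neither the theorem for the Klein four group, nor a basis of $\HH^0(X,\Omega_X)$, nor the classification of the modules for $kH$ or $kG$. The same argument covers all ramification filtrations and any number of fixed points of $G$.

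Several ingredients come from earlier work. The standard form goes back to Hasse \cite{Hasse}, and Obus \cite{Obus} used it for local $A_4$-extensions. Generators of the shape $v+\theta u+\eta$ are due to Wu and Scheidler \cite{WS}. They are combined with a comparison of valuations modulo four in \cite[Section 2]{BC}, and Lemma \ref{lem:local} follows that idea. The change is that we define $\theta$ and $\eta$ by the exact identity $\beta=\theta^2\alpha+\eta^2$, of which the coefficient equations in \cite[Lemma 2.8]{BC} are truncations, and that we state the outcome in a form independent of the choice of $u,v$. The Jordan blocks appear in matrix form in \cite{BC,BBG}. Treating modules for $H$ and $G$ through pairs of linear maps is classical \cite{Basev,Conlon}. For $p$-groups, Garnek \cite{Garnek} splits $\HH^0(X,\Omega_X)$, under certain hypotheses, into local terms and a global term; the space $P_1^0$ in the proof of Theorem \ref{thm:main} plays the role of his global term.

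In \S~\ref{s:prelim} we set up the equations of the cover and define $\phi$. In \S~\ref{s:holom} we prove the decomposition and specialize it to Harbater-Katz-Gabber covers. In \S~\ref{s:examples} we determine which modules occur. The appendix, \S~\ref{s:modules}, contains the linear algebra and the definitions of the modules.

\section{Preliminaries}
\label{s:prelim}

The following assumption and notation remain in force for the whole paper.

\begin{assume}
\label{ass:general}
The field $k$ is algebraically closed of characteristic two. The group $G\cong A_4$ acts faithfully on a smooth projective irreducible curve $X$ over $k$, and $H$ is its Sylow two-subgroup. The curve $Y=X/H$ is a projective line. The set $\Ybr$ of branch points of $X\to Y$ is not empty, and each of them has a single preimage in $X$.
\end{assume}

\begin{nota}
\label{not:general}
Fix $\sigma,\rho\in G$ of orders two and three, and put $\tau=\rho\sigma\rho^{-1}$. Then $H=\langle\sigma,\tau\rangle$ and $\rho\tau\rho^{-1}=\sigma\tau$. Let $K=k(Y)$ and $L=k(X)$, and let $\Omega_K\subset\Omega_L$ be the spaces of rational differentials.

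An element of order three in $\mathrm{PGL}_2(k)$ is diagonalizable, so $K=k(s)$ with $\rho s=\zeta s$ for a primitive cube root of unity $\zeta$. We identify the points of $Y$ with $k\cup\{\infty\}$ and use the uniformizers $\pi_y=s-y$ for $y\in k$ and $\pi_\infty=s^{-1}$. Up to scalars, $\rho$ permutes the $\pi_y$. Its orbits on $Y$ are $\{0\}$, $\{\infty\}$ and the sets $\{y,\zeta y,\zeta^2y\}$ with $y\in k^\times$. At the fixed points, $\rho\pi_y=\zeta^{\epsilon_y}\pi_y$ with $\epsilon_0=1$ and $\epsilon_\infty=-1$.

As in \cite{BBG}, we use the following elements of $kH$:
$$A=\sigma-1,\qquad B=\tau-1,\qquad C=\zeta A+\zeta^2B+AB,\qquad D=A+\zeta^2B+\zeta AB.$$
\end{nota}

\subsection{Artin-Schreier equations in standard form}
\label{ss:AS}

\begin{remark}
\label{rem:facts}
We use two textbook facts about curves over $k$.
\begin{itemize}
\item[(a)] Consider a double cover $z^2+z=f$. It is unramified wherever $f$ is regular. At a pole of $f$ of odd order $p$ it is ramified with different exponent $p+1$, and $z$ has a pole of order $p$ at the point above \cite[Proposition 3.7.8]{Stichtenoth}.
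\item[(b)] In a separable cover, let $x$ lie above $y$ with ramification index $e_{x/y}$ and different exponent $d_{x/y}$. Then $\ord_x\omega=e_{x/y}\ord_y\omega+d_{x/y}$ for every differential $\omega$ on the base. By the definition of the different, it follows that the trace of a holomorphic differential is holomorphic \cite[Section 3.4]{Stichtenoth}.
\end{itemize}
\end{remark}

Let $K_{\mathrm{odd}}\subset K$ be the $k$-span of the functions $\pi_y^{-j}$ with $y\in Y$ and $j\ge1$ odd. It is stable under $\rho$.

\begin{lemma}
\label{lem:standard}
There are unique $\alpha,\beta\in K_{\mathrm{odd}}$ such that $L^{\langle\sigma\rangle}=K(u)$ and $L^{\langle\tau\rangle}=K(v)$ with $u^2+u=\alpha$ and $v^2+v=\beta$. They satisfy $\rho\alpha=\beta$ and $\rho\beta=\alpha+\beta$. Each of $\alpha,\beta,\alpha+\beta$ has $\Ybr$ as its set of poles.
\end{lemma}

\begin{proof}
Let $\wp K=\{f^2+f: f\in K\}$. It contains $k$, and $c^2\pi_y^{-2j}\equiv c\pi_y^{-j}$ modulo $\wp K$ for $c\in k$. Partial fractions therefore give $K=K_{\mathrm{odd}}+\wp K$. The sum is direct, since all poles of elements of $\wp K$ have even order. By Artin-Schreier theory, the separable quadratic extensions of $K$ correspond bijectively to the non-zero elements of $K_{\mathrm{odd}}$. The fixed fields of $\sigma,\tau,\sigma\tau$ thus correspond to elements $\alpha,\beta,\alpha+\beta$. Since $\rho$ permutes these fields cyclically and preserves $K_{\mathrm{odd}}$, it permutes the three elements in the same way. The last claim follows from Remark \ref{rem:facts}(a), because all three fields are ramified exactly over $\Ybr$.
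\end{proof}

We fix such $u,v$. Then $Au=Bv=0$ and $Av=Bu=1$.

\subsection{The function $\phi$ and the local invariants}
\label{ss:phi}

Put $\alpha_1=\zeta^2\alpha+\beta$ and $\alpha_2=\zeta\alpha+\beta$, so that $\alpha=\alpha_1+\alpha_2$ and $\rho\alpha_i=\zeta^i\alpha_i$. The differentials $d\alpha_1,d\alpha_2$ are not both zero, because $\alpha$ has a pole of odd order. Let $K^2$ be the subfield of squares of $K$. Since $K=K^2\oplus K^2s$, every derivative $df/ds$ lies in $K^2$.

\begin{definition}
\label{def:invariants}
Define $\phi\in K\cup\{\infty\}$ by $\phi^2=d\alpha_1/d\alpha_2$, and view it as a morphism $Y\to\mathbb{P}^1_k$. Let $y\in\Ybr$.
\begin{itemize}
\item[(a)] Put $\phi_y=\phi(y)\in k\cup\{\infty\}$. Put $e_y=\ord_y(\phi-\phi_y)$ if $\phi_y\ne\infty$, and $e_y=\ord_y(\phi^{-1})$ otherwise. If $\phi$ is constant, then $e_y=\infty$.
\item[(b)] Of the three pole orders of $\alpha,\beta,\alpha+\beta$ at $y$, the two largest are equal. Call the smallest $m_y$ and the largest $M_y$. Both are odd. Put
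$$n_{y,1}=\left\lfloor\frac{m_y+3}{4}\right\rfloor,\qquad n_{y,2}=\frac{M_y+1}{2},\qquad n_{y,3}=\left\lfloor\frac{m_y+2M_y+3}{4}\right\rfloor,$$
so that $1\le n_{y,1}\le n_{y,2}\le n_{y,3}$.
\end{itemize}
\end{definition}

From $\rho(\phi^2)=\zeta^2\phi^2$ we get
\begin{equation}
\label{eq:rhophi}
\rho\phi=\zeta\phi .
\end{equation}
Hence $\phi_y\in\{0,\infty\}$ if $y\in\{0,\infty\}$, and $m_y,M_y,e_y,\phi_y^3$ depend only on the orbit of $y$. Since the upper numbering passes to quotients \cite[Chapter IV, \S~3]{Serre}, the upper ramification jumps of $X\to Y$ above $y$ are $m_y$ and $M_y$. The lower jumps are therefore $m_y$ and $2M_y-m_y$.

\section{Holomorphic differentials and principal parts in characteristic two}
\label{s:holom}

We first decide which differentials are regular above a branch point. Products of differentials are taken in the tensor powers of $\Omega_K$.

\begin{lemma}
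\label{lem:local}
Let $y\in\Ybr$, and let $x\in X$ lie above $y$.
\begin{itemize}
\item[(i)] A differential $\omega_0\in\Omega_K$ is regular at $x$ if and only if $\ord_y\omega_0\ge-n_{y,3}$.
\item[(ii)] Let $a,b\in\Omega_K$. There is $\omega_0\in\Omega_K$ such that $\omega_0+bu+av$ is regular at $x$ if and only if
\begin{equation}
\label{eq:local}
\min(\ord_ya,\ord_yb)\ge-n_{y,2}\quad\text{and}\quad \ord_y(b^2\,d\alpha+a^2\,d\beta)\ge-2(n_{y,1}+n_{y,2}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $y$ from $m_y,M_y,n_{y,i}$ and put $\nu=(M-m)/2$. Condition (\ref{eq:local}) does not change if $bu+av$ is rewritten in terms of another ordered pair taken from $u,v,u+v$. This is clear for $(v,u)$. For $(u,u+v)$ it follows from
$$bu+av=(a+b)u+a(u+v)\quad\text{and}\quad b^2\,d\alpha+a^2\,d\beta=(a+b)^2\,d\alpha+a^2\,d(\alpha+\beta),$$
and these two substitutions generate all others. So we may assume that $\alpha$ has pole order $m$ at $y$, and that $\beta$ and $\alpha+\beta$ have pole order $M$.

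As $\alpha$ is not a square, $K=K^2\alpha\oplus K^2$. Thus there are $\theta,\eta\in K$ with
$$\beta=\theta^2\alpha+\eta^2,\qquad \alpha+\beta=(\theta+1)^2\alpha+\eta^2 .$$
Comparing the parities of the orders of the terms gives $\ord_y\theta=\ord_y(\theta+1)=-\nu$ and $2\ord_y\eta>-M$. The element $w=v+\theta u+\eta$ generates $L$ over $K(u)$ and satisfies
$$w^2+w=(\theta^2+\theta)u+\eta .$$
At the point of $K(u)$ above $y$, the first term on the right has the odd order $-(m+4\nu)$, while $\eta$ has order greater than $-M\ge-(m+4\nu)$. Applying Remark \ref{rem:facts} to both steps of $K\subset K(u)\subset L$, we get
$$\ord_xu=-2m,\qquad\ord_xw=-(m+4\nu),\qquad\ord_x\omega_0=4\ord_y\omega_0+3m+3+4\nu\quad(\omega_0\in\Omega_K).$$
This proves (i), since $3m+3+4\nu=m+2M+3$.

The orders of $1,u,w$ at $x$ are distinct modulo four. Hence
$$\omega_0+bu+av=(\omega_0+\eta a)+(b+\theta a)u+aw$$
is regular at $x$ if and only if all three terms on the right are. The first vanishes for $\omega_0=\eta a$. The other two are regular if and only if
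\begin{equation}
\label{eq:asym}
\ord_y(b+\theta a)\ge-(n_1+\nu)\quad\text{and}\quad\ord_ya\ge-\frac{m+1}{2}=-(n_2-\nu).
\end{equation}
Now $b^2\,d\alpha+a^2\,d\beta=(b+\theta a)^2\,d\alpha$ and $\ord_yd\alpha=-2(n_2-\nu)$. So the first inequality in (\ref{eq:asym}) is the second in (\ref{eq:local}). Suppose it holds. As $n_1+\nu\le n_2$, the inequality $\ord_yb\ge-n_2$ is then equivalent to $\ord_y(\theta a)\ge-n_2$. This is the second inequality in (\ref{eq:asym}), and it implies $\ord_ya\ge-n_2$. Thus (\ref{eq:asym}) and (\ref{eq:local}) are equivalent.
\end{proof}

By Lemma \ref{lem:pairs}, a $kG$-module $V$ with $ABV=0$ is isomorphic to the module $\VV(U,R)$ built from
$$U=V^H\quad\text{and}\quad R=\{(C\omega,D\omega):\omega\in V\}\subseteq U\oplus U .$$
We now compute this pair for the holomorphic differentials.

\begin{lemma}
\label{lem:global}
The module $V=\HH^0(X,\Omega_X)$ satisfies $ABV=0$. The space $U$ consists of the differentials on $Y$ that are regular outside $\Ybr$ and have pole order at most $n_{y,3}$ at each $y\in\Ybr$. An element $(\omega_1,\omega_2)\in U\oplus U$ lies in $R$ if and only if, at each $y\in\Ybr$, both $\omega_1$ and $\omega_2$ have pole order at most $n_{y,2}$ and
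\begin{equation}
\label{eq:graph}
\begin{cases}
\ord_y(\omega_2+\phi\,\omega_1)\ge-n_{y,1}&\text{if }\phi_y\ne\infty,\\
\ord_y(\omega_1+\phi^{-1}\omega_2)\ge-n_{y,1}&\text{if }\phi_y=\infty.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The description of $U=V\cap\Omega_K$ follows from Lemma \ref{lem:local}(i). The element $AB=\sum_{h\in H}h$ acts as the trace, so it maps $V$ into $\HH^0(Y,\Omega_Y)=0$. On $\Omega_L=\Omega_K\oplus\Omega_Ku\oplus\Omega_Kv\oplus\Omega_Kuv$ it extracts the coefficient of $uv$. Hence every $\omega\in V$ has the form $\omega_0+bu+av$. Here $a=A\omega$ and $b=B\omega$ lie in $U$, and they satisfy (\ref{eq:local}) at all $y\in\Ybr$.

Conversely, let $a,b\in U$ satisfy (\ref{eq:local}) at all $y\in\Ybr$. For each $y$ choose $\omega_{0,y}\in\Omega_K$ such that $\omega_{0,y}+bu+av$ is regular above $y$. By Lemma \ref{lem:local}(i) and $n_{y,3}\ge1$, we may take $\omega_{0,y}$ to be a linear combination of the differentials $\pi_y^{-j}d\pi_y$ with $j\ge2$. These have no other pole on $Y$, and $u,v$ have poles only above $\Ybr$. So $\omega=\sum_y\omega_{0,y}+bu+av$ lies in $V$, and $(A\omega,B\omega)=(a,b)$.

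It remains to express (\ref{eq:local}) through $\omega_1=C\omega=\zeta a+\zeta^2b$ and $\omega_2=D\omega=a+\zeta^2b$. This substitution is invertible over $k$, so it preserves the first condition in (\ref{eq:local}). Expanding gives
$$\omega_1^2\,d\alpha_1+\omega_2^2\,d\alpha_2=\zeta\,(b^2\,d\alpha+a^2\,d\beta).$$
Moreover, $\min(\ord_yd\alpha_1,\ord_yd\alpha_2)=\min(\ord_yd\alpha,\ord_yd\beta)=-2n_{y,2}$. If $\phi_y\ne\infty$, this minimum is attained by $d\alpha_2$, and the left side above is $(\omega_2+\phi\,\omega_1)^2\,d\alpha_2$. If $\phi_y=\infty$, it is attained by $d\alpha_1$, and the left side is $(\omega_1+\phi^{-1}\omega_2)^2\,d\alpha_1$. In both cases the second condition in (\ref{eq:local}) becomes (\ref{eq:graph}).
\end{proof}

The main result is stated in terms of the indecomposable modules of Notation \ref{not:modules}.

\begin{nota}
\label{not:summands}
Let $y\in\Ybr$ and $1\le j\le n_{y,3}$. Define $I_y(j)\subseteq\mathbb{Z}/3$ and, for $j\le n_{y,2}$, an integer $l_y(j)\ge1$ by
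$$I_y(j)=\begin{cases}\{\epsilon_y(1-j)\}&\text{if }y\in\{0,\infty\},\\ \mathbb{Z}/3&\text{otherwise},\end{cases}
\qquad l_y(j)=1+\left\lfloor\frac{n_{y,2}-j}{e_y}\right\rfloor,$$
where $l_y(j)=1$ if $e_y=\infty$. Let $J_y$ be the set of integers $j$ with $n_{y,1}<j\le\min(n_{y,1}+e_y,\,n_{y,2})$. For $j\in J_y$, put
$$W_{y,j}=\begin{cases}
\bigoplus_{i\in I_y(j)}N_{2l_y(j),\phi_y,i}&\text{if }\phi_y\in\{0,\infty\},\\[.5ex]
B_{6l_y(j),\phi_y^3}&\text{if }\phi_y\in k^\times.
\end{cases}$$
\end{nota}

\begin{theorem}
\label{thm:main}
Under Assumption $\ref{ass:general}$, the $kG$-module $\HH^0(X,\Omega_X)$ is isomorphic to the module obtained by deleting one copy of $M_{3,1,0}$ from
$$\bigoplus_y\Bigg(\;\bigoplus_{j=1}^{n_{y,1}}\;\bigoplus_{i\in I_y(j)}M_{3,1,i}\;\;\oplus\;\;\bigoplus_{j\in J_y}W_{y,j}\;\;\oplus\;\bigoplus_{j=n_{y,2}+1}^{n_{y,3}}\;\bigoplus_{i\in I_y(j)}S_i\Bigg),$$
where $y$ runs over a set of representatives of the orbits of $\rho$ on $\Ybr$.
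\end{theorem}

\begin{proof}
We decompose the pair $(U,R)$ of Lemma \ref{lem:global}.

\emph{Three ranges of pole orders.}
For $y\in\Ybr$ and $j\ge1$, let $\xi_{y,j}$ be the principal part of $\pi_y^{-j}d\pi_y$ at $y$. If $y\in\{0,\infty\}$, then $\rho\xi_{y,j}=\zeta^{\epsilon_y(1-j)}\xi_{y,j}$. Along an orbit of length three, $\rho$ permutes the lines $k\xi_{y,j}$ cyclically. So for fixed $j$, the orbit of $y$ contributes the eigenvalues $\zeta^i$ with $i\in I_y(j)$, each once.

Let $P_1,P_2,P_3$ be the $\rho$-stable spaces spanned by the $\xi_{y,j}$ with $y\in\Ybr$ and, respectively,
$$1\le j\le n_{y,1},\qquad n_{y,1}<j\le n_{y,2},\qquad n_{y,2}<j\le n_{y,3}.$$
A differential on $\mathbb{P}^1_k$ is determined by its principal parts, and the only constraint on these is that the residues sum to zero. All $\xi_{y,1}$ lie in $P_1$, since $n_{y,1}\ge1$. Therefore
$$U=P_1^0\oplus P_2\oplus P_3,$$
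where $P_1^0\subset P_1$ is the kernel of the sum of the residues, a non-zero $\rho$-invariant linear form.

We identify $P_2$, compatibly with $\rho$, with the direct sum over $y\in\Ybr$ of
$$Q_y=\pi_y^{-n_{y,2}}\mathcal{O}_{Y,y}\,d\pi_y\,\big/\,\pi_y^{-n_{y,1}}\mathcal{O}_{Y,y}\,d\pi_y .$$
If $\phi_y\ne\infty$, let $T$ act on $Q_y$ as multiplication by $\phi$, and put $\Gamma_y=\{(q,Tq):q\in Q_y\}$. If $\phi_y=\infty$, let $T$ act as multiplication by $\phi^{-1}$, and put $\Gamma_y=\{(Tq,q):q\in Q_y\}$. By (\ref{eq:rhophi}), $\rho T=\zeta T\rho$ in the first case and $\rho T=\zeta^2T\rho$ in the second. Lemma \ref{lem:global} says that an element of $U\oplus U$ lies in $R$ exactly when its $P_3$-components vanish and its $P_2$-components form an element of $\Gamma=\bigoplus_y\Gamma_y$. By Lemma \ref{lem:pairs},
$$\HH^0(X,\Omega_X)\cong\VV(P_1^0,\,P_1^0\oplus P_1^0)\;\oplus\;\VV(P_2,\Gamma)\;\oplus\;\VV(P_3,0).$$
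Bases of $P_1^0$ and $P_3$ consisting of eigenvectors of $\rho$ split the two outer terms into the stated modules $M_{3,1,i}$ and $S_i$. Passing from $P_1$ to $P_1^0$ deletes one copy of $M_{3,1,0}$.

\emph{The middle range.}
Fix a representative $y$. Let $T_0$ be the operator $T-\phi_y$ on $Q_y$ if $\phi_y\ne\infty$, and $T$ otherwise. It is multiplication by a function of order $e_y$ at $y$. For $j\in J_y$, put $l=l_y(j)$ and $\xi=\xi_{y,j+(l-1)e_y}$, meaning $\xi=\xi_{y,j}$ if $l=1$. Then $T_0^l\xi=0$, and
$$\xi,\;T_0\xi,\;\dots,\;T_0^{l-1}\xi\quad\text{have pole orders}\quad j+(l-1)e_y,\;\dots,\;j+e_y,\;j.$$
Let $E_j$ be their span. As $j$ runs through $J_y$, each pole order from $n_{y,1}+1$ to $n_{y,2}$ appears exactly once. Hence $Q_y=\bigoplus_{j\in J_y}E_j$, and $T$ is a single Jordan block of size $l$ on $E_j$. Each space $E=E_j+\rho E_j+\rho^2E_j$ is stable under $\rho$ and $T$, and $P_2$ is the direct sum of these spaces over all representatives $y$ and all $j\in J_y$. We check that $E$ contributes $W_{y,j}$ to $\VV(P_2,\Gamma)$.

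If $y\in\{0,\infty\}$, then $E=E_j$ and $T=T_0$, and all $T^h\xi$ with $h<l$ are eigenvectors of $\rho$. The last of them has pole order $j$, so its eigenvalue is that of $\xi_{y,j}$. We obtain $N_{2l,\phi_y,\epsilon_y(1-j)}$.

Otherwise $E=E_j\oplus\rho E_j\oplus\rho^2E_j$. Suppose $\phi_y\in\{0,\infty\}$. The span of $\xi,\rho\xi,\rho^2\xi$ has a basis of eigenvectors with eigenvalues $1,\zeta,\zeta^2$. Under $T$ they generate three chains of length $l$, which form a basis of $E$ and whose last members again have three distinct eigenvalues. We obtain $\bigoplus_{i\in\mathbb{Z}/3}N_{2l,\phi_y,i}$. Suppose finally that $\phi_y\in k^\times$. Then $T$ is invertible on $E$, and the projection from the $\rho$-invariants $E^\rho$ to $E_j$ is an isomorphism commuting with $T^3$. Since $3\phi_y^2\ne0$, the operator $T^3$ is a single Jordan block on $E_j$, with eigenvalue $\phi_y^3$. We obtain $B_{6l,\phi_y^3}$.
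\end{proof}

\begin{remark}
\label{rem:compare}
We verify that Theorem \ref{thm:main} gives exactly the multiplicities of \cite[Theorem 3.16]{BBG}. This is only a translation of notation. The integers $m_y,M_y$ are the same in both papers, and $n_{y,1},n_{y,2},n_{y,3}$ are written there as $\mu_{y,1}$, $\mu_{y,2}+\nu_y$, $\mu_{y,3}+\nu_y$, with $\nu_y=(M_y-m_y)/2$. Define $\theta\in K$ by $\theta^2=d\beta/d\alpha$. Then $\phi=(\zeta+\theta)/(\zeta^2+\theta)$, so $e_y$ is also the ramification index of $\theta$ at $y$. The parameters $\lambda_y,\delta_y$ of \cite[Notation 2.7]{BBG} are as follows.
\begin{itemize}
\item[(a)] Suppose $m_y<M_y$, which is the case $\delta_y=-1$. Then $\theta(y)$ is $\infty$, $0$ or $1$ according as $\alpha$, $\beta$ or $\alpha+\beta$ has pole order $m_y$. So $\lambda_y=\theta(y)$, $\phi_y^3=1$ and $e_y=\nu_y$.
\item[(b)] Suppose $m_y=M_y=m$. The equations of \cite[Remark 2.6]{BBG} say that the function $\theta_y$ used there is congruent to $\sqrt{d\beta_y/d\alpha_y}$ modulo $\pi_y^{\lfloor m/4\rfloor+1}$. Here $\alpha_y,\beta_y$ differ from $\alpha,\beta$ by terms $h^2+h$ with $2\ord_yh>-m$. Thus $d\alpha_y/d\alpha$ and $d\beta_y/d\beta$ are $1$ modulo $\pi_y^{(m+1)/2}$, and $\theta_y\equiv\theta$ modulo $\pi_y^{\lfloor m/4\rfloor+1}$. Hence $\lambda_y=\theta(y)$. Moreover $\delta_y=e_y$ if $e_y\le\lfloor m/4\rfloor$, and $\delta_y=0$ otherwise.
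\end{itemize}
It follows that the parameters $\phi_j$ and $\ast_y$ of \cite[Notation 3.15]{BBG} are the values of $\phi$ at $y_j$ and $y$.

If $\delta_y=0$, then $e_y\ge n_{y,2}-n_{y,1}$, so $J_y$ has $n_{y,2}-n_{y,1}$ elements, all with $l_y(j)=1$. If $\delta_y\ne0$, write $n_{y,2}-n_{y,1}=(l_y-1)e_y+a_{y,1}$ with $1\le a_{y,1}\le e_y$. Then $l_y(j)=l_y$ for the first $a_{y,1}$ elements of $J_y$, and $l_y(j)=l_y-1$ for the other $a_{y,2}=e_y-a_{y,1}$. These are the sizes and multiplicities in \cite{BBG}, which settles the orbits of length three.

For $y\in\{0,\infty\}$ we have $\nu_y=0$ and $\epsilon_y(1-j)=1-\epsilon_y(j+k_y)$, where $k_0=0$ and $k_\infty=-2$. Among $3q+r$ consecutive values of $j$, with $0\le r\le2$, the first $r$ residues modulo three occur $q+1$ times and the others $q$ times. This gives parts (a), (b) and (c) of \cite[Theorem 3.16]{BBG}. The deleted copy of $M_{3,1,0}$ is accounted for there by omitting $(y,j)=(\infty,1)$ if $\infty\in\Ybr$, and by the term $\delta(r,i)$ otherwise.
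\end{remark}

A $G$-cover $X\to\mathbb{P}^1_k$ is a \emph{Harbater-Katz-Gabber cover} if it is totally ramified over one point and has at most one further branch point, over which it is tame. For these covers, the decomposition can be read off from two exponents of a polynomial.

\begin{corollary}
\label{cor:HKG}
A Harbater-Katz-Gabber $G$-cover satisfies Assumption $\ref{ass:general}$, and $s$ can be chosen so that $\Ybr=\{\infty\}$. Then $\alpha$ is a polynomial in $s$ whose exponents are prime to six, and $m_\infty=M_\infty=m:=\deg\alpha$. We have $e_\infty=(m-m')/2$, where $m'$ is the largest exponent in $\alpha$ with $m'\not\equiv m \pmod 3$, and $e_\infty=\infty$ if there is none. Put $\ast=\infty$ if $m\equiv1\pmod3$, and $\ast=0$ if $m\equiv2\pmod3$. Then
$$\HH^0(X,\Omega_X)\cong\bigoplus_{j=2}^{n_{\infty,1}}M_{3,1,j-1}\;\oplus\;\bigoplus_{j\in J_\infty}N_{2l_\infty(j),\ast,j-1}\;\oplus\bigoplus_{j=n_{\infty,2}+1}^{n_{\infty,3}}S_{j-1}.$$
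\end{corollary}

\begin{proof}
The tame cover $Y\to X/G$ has at most two branch points, so $Y$ has genus zero by the Riemann-Hurwitz formula. As $H$ is a two-group, $X\to Y$ is ramified only at the point fixed by $G$. Its image is fixed by $\rho$, so we may take it to be $\infty$. By Lemma \ref{lem:standard}, $\alpha$ is a polynomial with odd exponents. Since $\alpha=\alpha_1+\alpha_2$, no exponent is divisible by three, and $\alpha_i$ consists of the terms with exponent congruent to $i$ modulo three. Hence $2\ord_\infty\phi=\deg\alpha_2-\deg\alpha_1$, where $\deg 0=-\infty$. This gives $e_\infty$ and $\phi_\infty=\ast$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples}
\label{s:examples}

In this section we reprove \cite[Proposition 4.1]{BBG}, which contains the last assertion of Theorem \ref{thm:summary}. We then show that the data (iii) in that theorem are needed.

\begin{proposition}
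\label{prop:list}
As $X$ varies subject to Assumption $\ref{ass:general}$, the indecomposable summands of $\HH^0(X,\Omega_X)$ are, up to isomorphism, exactly
$$S_i,\quad M_{3,1,i},\quad N_{2n,0,i},\quad N_{2n,\infty,i},\quad B_{6n,\mu}\qquad(i\in\mathbb{Z}/3,\ n\ge1,\ \mu\in k^\times).$$
For Harbater-Katz-Gabber covers one obtains the same list without the modules $B_{6n,\mu}$.
\end{proposition}

By Theorem \ref{thm:main} and Corollary \ref{cor:HKG}, no other modules occur. Examples 1 and 2 below realize all the listed ones, using the following construction.

Let $\rho$ act on $K=k(s)$ by $s\mapsto\zeta s$. Let $\alpha=\alpha_1+\alpha_2\ne0$ with $\alpha_i\in K_{\mathrm{odd}}$ and $\rho\alpha_i=\zeta^i\alpha_i$. Then $\{0,\alpha,\rho\alpha,\rho^2\alpha\}$ is a $\rho$-stable subgroup of $K_{\mathrm{odd}}$ of order four. It therefore defines a Klein four extension $L/K$ that is Galois over $k(s^3)$. By Sylow's theorem, $\rho$ lifts to an automorphism of $L$ of order three. This lift permutes the three quadratic extensions of $K$ in $L$ cyclically, so the Galois group is $A_4$. We let $\sigma$ be the involution fixing the quadratic extension defined by $\alpha$. Assumption \ref{ass:general} holds provided that $\alpha,\rho\alpha,\rho^2\alpha$ have the same set of poles.

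\subsection{Example 1}
\label{ss:ex1}

Let $n\ge1$ and $e\in\{5,7\}$. Choose $r\in\{0,1,2\}$ such that $q=ne+r$ satisfies $4q+1\equiv e\pmod3$, and put
$$m=4q+1,\qquad\alpha=s^m+s^{m-2e}.$$
The exponents are positive, odd, and congruent to $e$ and $-e$ modulo three. We get a Harbater-Katz-Gabber cover with $e_\infty=e$ and $n_{\infty,i}=iq+1$ for $i=1,2,3$. Here $\ast=0$ for $e=5$, and $\ast=\infty$ for $e=7$. The two outer sums in Corollary \ref{cor:HKG} each run over $q\ge5$ consecutive values of $j$. In the middle sum, $l_\infty(j)=n$ for the last $e-r\ge3$ values of $j$. So $M_{3,1,i}$, $S_i$ and $N_{2n,\ast,i}$ occur for all $i\in\mathbb{Z}/3$.

\subsection{Example 2}
\label{ss:ex2}

Let $n\ge1$ and $\mu\in k^\times$, and put $f=s^2/(s^3+\mu)^{4n-1}$. Let $\alpha_1$ and $\alpha_2$ be the sums of the terms with odd exponent in the partial fraction expansions of $s^2f$ and $f$, respectively. Then $\rho\alpha_i=\zeta^i\alpha_i$. The omitted terms are squares, so $d\alpha_1=s^2\,df$ and $d\alpha_2=df$. Thus
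$$\phi=s\quad\text{and}\quad d(\rho^i\alpha)=\zeta^i(s^2+\zeta^i)\,df.$$
The only poles of $f$ and $s^2f$ are the three cube roots $y$ of $\mu$. At such a point $df$ has a pole of order $4n$, and at most one of the three factors $s^2+\zeta^i$ vanishes, to order two. So Assumption \ref{ass:general} holds, with $M_y=4n-1$ and $m_y\in\{4n-3,4n-1\}$. In either case $n_{y,1}=n$, $n_{y,2}=2n$, $e_y=1$ and $\phi_y^3=\mu$. Hence $W_{y,n+1}=B_{6n,\mu}$ occurs. This completes the proof of Proposition \ref{prop:list}.

\subsection{Example 3}
\label{ss:ex3}

Consider the covers given by $\alpha=s^7$ and by $\alpha=s^7+s^5$. Both have $\Ybr=\{\infty\}$, $m_\infty=M_\infty=7$ and $\rho\pi_\infty=\zeta^{-1}\pi_\infty$. So their ramification groups agree, and so do the actions of $\rho$ on the uniformizer. But $e_\infty=\infty$ for the first cover and $e_\infty=1$ for the second. By Corollary \ref{cor:HKG}, the modules of holomorphic differentials are
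$$M_{3,1,1}\oplus N_{2,\infty,2}\oplus N_{2,\infty,0}\oplus S_1\oplus S_2\qquad\text{and}\qquad M_{3,1,1}\oplus N_{4,\infty,2}\oplus S_1\oplus S_2 .$$
They are not isomorphic, even over $kH$, since $C$ has rank one on the first and rank two on the second.

\section{Appendix: Modules for the alternating four group in characteristic two}
\label{s:modules}

This appendix uses only Notation \ref{not:general}. All vector spaces are finite dimensional over $k$.

\subsection{Modules annihilated by the trace}
\label{ss:pairs}

We have $\rho A\rho^{-1}=B$ and $\rho B\rho^{-1}=A+B+AB$. It follows that
\begin{equation}
\label{eq:relations}
\rho^3=1,\qquad C^2=D^2=0,\qquad CD=DC,\qquad\rho C=\zeta C\rho,\qquad\rho D=\zeta^2D\rho .
\end{equation}
Also $CD=\zeta AB$, so $C,D,CD$ form a basis of the augmentation ideal of $kH$. Hence $\rho,C,D$ generate $kG$. The relations (\ref{eq:relations}) define an algebra of dimension at most twelve, so they are a presentation of $kG$.

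\begin{definition}
\label{def:pairs}
Let $U$ be a $k\langle\rho\rangle$-module. Let $\rho$ act on $U\oplus U$ by $(x_1,x_2)\mapsto(\zeta^{-1}\rho x_1,\zeta^{-2}\rho x_2)$, and let $R\subseteq U\oplus U$ be a $\rho$-stable subspace. We let $\VV(U,R)$ be the $k\langle\rho\rangle$-module $U\oplus R$, on which $C$ and $D$ act by killing $U$ and sending $(x_1,x_2)\in R$ to $x_1\in U$ and $x_2\in U$, respectively.
\end{definition}

The relations (\ref{eq:relations}) hold, so $\VV(U,R)$ is a $kG$-module. Its space of $H$-invariants is $U$, and the image of $(C,D)$ is $R$. Direct sums of pairs $(U,R)$ give direct sums of modules.

\begin{lemma}
\label{lem:pairs}
Let $V$ be a $kG$-module with $ABV=0$. Put $U=V^H$ and $R=\{(Cz,Dz):z\in V\}$. Then $V\cong\VV(U,R)$.
\end{lemma}

\begin{proof}
We have $U=\ker C\cap\ker D$. Since $C^2$, $D^2$ and $CD$ kill $V$, we get $R\subseteq U\oplus U$. By (\ref{eq:relations}), the map $(C,D):V\to U\oplus U$ commutes with $\rho$. By Maschke's theorem, its kernel $U$ has a $\rho$-stable complement in $V$, which is mapped isomorphically onto $R$. The resulting bijection $V\to U\oplus R$ commutes with $\rho$, $C$ and $D$.
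\end{proof}

\subsection{The indecomposable $kG$-modules that occur}
\label{ss:list}

\begin{nota}
\label{not:modules}
Let $i\in\mathbb{Z}/3$, $n\ge1$ and $\mu\in k^\times$.
\begin{itemize}
\item[(1)] Let $E$ be a line on which $\rho$ acts by $\zeta^i$. Put $S_i=\VV(E,0)$ and $M_{3,1,i}=\VV(E,E\oplus E)$.
\item[(2)] Let $E$ have a basis $\xi,T\xi,\dots,T^{n-1}\xi$ of eigenvectors of $\rho$, where $T$ is an operator with $T^n=0$ and $T^{n-1}\xi$ has eigenvalue $\zeta^i$. Put
\begin{align*}
N_{2n,0,i}&=\VV(E,\{(q,Tq):q\in E\})\quad\text{if }\rho T=\zeta T\rho,\\
N_{2n,\infty,i}&=\VV(E,\{(Tq,q):q\in E\})\quad\text{if }\rho T=\zeta^2T\rho.
\end{align*}
\item[(3)] Let $E$ be a $k\langle\rho\rangle$-module with an invertible operator $T$ such that $\rho T=\zeta T\rho$ and such that $T^3$ acts on $E^\rho$ as a single Jordan block of size $n$ with eigenvalue $\mu$. Put
$$B_{6n,\mu}=\VV(E,\{(q,Tq):q\in E\}).$$
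Since $E=E^\rho\oplus TE^\rho\oplus T^2E^\rho$, this module depends only on $n$ and $\mu$, up to isomorphism.
\end{itemize}
\end{nota}

\begin{lemma}
\label{lem:indec}
The modules in Notation $\ref{not:modules}$ are indecomposable and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
Each module determines its pair $(E,R)$, hence $T$ in cases (2) and (3), and hence its type and parameters. Every non-zero $kH$-module has non-zero invariants. So a non-trivial decomposition of the module would give a non-trivial decomposition of $E$, stable under $\rho$ and, in cases (2) and (3), under $T$. This is impossible, because $E$ is a line in (1), $T$ is a single Jordan block on $E$ in (2), and $T^3$ is a single Jordan block on $E^\rho$ in (3).
\end{proof}

\begin{remark}
\label{rem:labels}
The names agree with those of the string and band modules in \cite[Notation 5.8]{BBG}. The vertex $i$ of the quiver used there is the $\zeta^i$-eigenspace of $\rho$, and the arrows $\gamma$ and $\delta$ are the restrictions of $C$ and $D$ to these eigenspaces. Viewing $C$ and $D$ as maps $V/V^H\to V^H$, we have $T=CD^{-1}$ for $N_{2n,\infty,i}$, and $T=DC^{-1}$ for $N_{2n,0,i}$ and $B_{6n,\mu}$. In the strings for $M_{3,1,i}$ and $N_{2n,\ast,i}$, the index $i$ is the vertex of the second basis vector, which spans $V^H$ and $\ker T$, respectively. In the band, one arrow $\delta$ acts by a Jordan block of size $n$ with eigenvalue $\mu$, and the other five arrows act by identity matrices. So $T^3$ acts on $E^\rho$ by this Jordan block.
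\end{remark}

\begin{thebibliography}{99}

\bibitem{Basev}
V.~A.~Ba\v{s}ev.
\newblock Representations of the group $Z_2\times Z_2$ in a field of characteristic $2$.
\newblock {\em Dokl. Akad. Nauk SSSR} 141 (1961), 1015--1018.

\bibitem{BBG}
F.~M.~Bleher and M.~Bustos Gonzalez.
\newblock Holomorphic differentials of alternating four covers.
\newblock arXiv:2510.15743, October 2025.

\bibitem{BC}
F.~M.~Bleher and N.~Camacho.
\newblock Holomorphic differentials of Klein four covers.
\newblock {\em J. Pure Appl. Algebra} 227 (2023), Paper No. 107384.

\bibitem{BCK}
F.~M.~Bleher, T.~Chinburg and A.~Kontogeorgis.
\newblock Galois structure of the holomorphic differentials of curves.
\newblock {\em J. Number Theory} 216 (2020), 1--68.

\bibitem{CW}
C.~Chevalley and A.~Weil.
\newblock \"Uber das Verhalten der Integrale 1. Gattung bei Automorphismen des Funktionenk\"orpers.
\newblock {\em Abh. Math. Sem. Univ. Hamburg} 10 (1934), 358--361.

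\bibitem{Conlon}
S.~B.~Conlon.
\newblock Certain representation algebras.
\newblock {\em J. Austral. Math. Soc.} 5 (1965), 83--99.

\bibitem{Garnek}
J.~Garnek.
\newblock $p$-group Galois covers of curves in characteristic $p$ II.
\newblock arXiv:2308.13290.

\bibitem{Hasse}
H.~Hasse.
\newblock Theorie der relativ-zyklischen algebraischen Funktionenk\"orper, insbesondere bei endlichem Konstantenk\"orper.
\newblock {\em J. Reine Angew. Math.} 172 (1935), 37--54.

\bibitem{Hecke}
E.~Hecke.
\newblock \"Uber ein Fundamentalproblem aus der Theorie der elliptischen Modulfunktionen.
\newblock {\em Abh. Math. Sem. Univ. Hamburg} 6 (1928), 235--257.

\bibitem{Obus}
A.~Obus.
\newblock The local lifting problem for $A_4$.
\newblock {\em Algebra Number Theory} 10 (2016), 1683--1693.

\bibitem{Serre}
J.-P.~Serre.
\newblock {\em Local fields}.
\newblock Graduate Texts in Mathematics, 67. Springer-Verlag, New York, 1979.

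\bibitem{Stichtenoth}
H.~Stichtenoth.
\newblock {\em Algebraic function fields and codes}. Second edition.
\newblock Graduate Texts in Mathematics, 254. Springer-Verlag, Berlin, 2009.

\bibitem{WS}
Q.~Wu and R.~Scheidler.
\newblock The ramification groups and different of a compositum of Artin-Schreier extensions.
\newblock {\em Int. J. Number Theory} 6 (2010), 1541--1564.

\end{thebibliography}

\end{document}
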